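\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lead}
\def\kX{k\langle X\rangle}
\def\kXX{k\langle\langle X\rangle\rangle}
\def\kxy{k\langle\langle x,y\rangle\rangle}
\def\Alg{k\langle X\rangle_{\mathrm{alg}}}
\def\Rat{k\langle X\rangle_{\mathrm{rat}}}
\def\C{\mathbb C}
\def\mfa{\mathfrak{a}}
\def\mfc{\mathfrak{c}}

\begin{document}
\begin{center}
{\Large Algebraic Power Series and Free Ideal Rings}
{\def\thefootnote{}\footnote{2020 Mathematics Subject Classification
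16E60; 16W60; 16S10; 68Q70.}\addtocounter{footnote}{-1}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cohn showed that the algebraic power series in non-commuting variables
over a field form a semifir. We prove that, unlike the rational
series, they do not form a free ideal ring when there are at least two
variables. In fact a non-zero closed two-sided ideal is projective, on
either side, only if it has finite codimension.

The obstruction is Hensel's lemma for linear equations. We show that a
local free ideal ring in which this lemma holds is a principal left or
right ideal domain.

Both results apply also to convergent power series.
\end{abstract}

\section{Introduction}
\subsection{Algebraic Power Series}
A ring is a \emph{free ideal ring}, or \emph{fir}, if its left and
right ideals are all free, of unique rank. It is a \emph{semifir} if
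this is true of the finitely generated ones. The basic example of a
fir is the free algebra $\kX$ over a field $k$. Throughout the paper
$X$ is a finite set with at least two elements.

Between $\kX$ and its completion lie two rings from the theory of
formal languages \cite{ChoSch63,SalSoi78}:
\begin{equation}\label{four_rings}
\kX\ \subset\ \Rat\ \subset\ \Alg\ \subset\ \kXX .
\end{equation}
Let $\epsilon:\kXX\to k$ send a series to its constant term. The ring
$\Rat$ of rational series is the smallest subalgebra containing $X$ in
which every $f$ with $\epsilon(f)\neq0$ is invertible. The algebraic
series are those generated by weighted context-free grammars:

\begin{definition}\label{define_algebraic}
A system of equations $\xi_i=p_i$ ($1\leq i\leq n$), with
$p_i\in k\langle X,\xi_1,\dots,\xi_n\rangle$, is \emph{proper} if none
of the monomials $1,\xi_1,\dots,\xi_n$ occurs in any $p_i$. Such a
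system has a unique solution with components in $\Ker(\epsilon)$. A
series $f$ belongs to $\Alg$ if $f-\epsilon(f)$ is a component of the
solution of a proper system.
\end{definition}

All four rings in (\ref{four_rings}) are semifirs; see Cohn
\cite{Coh75}, \cite[\S2.9]{Coh06}. It is also known that $\Rat$ is a
fir and that $\kXX$ is not (\cite[p460]{Coh85}, \cite[\S1]{Coh92}).
These results leave open whether $\Alg$ is a fir. We know of no earlier
answer; the ring appears only as a semifir among the examples
collected by Augat, Martin and Shamovich \cite{AMS25}. In one variable
there is no difficulty, since the algebraic series then form a discrete
valuation ring.

The answer in several variables is negative. Let us call an ideal
$\mfa$ of a subring $R\subset\kXX$ \emph{closed} if it contains every
element of $R$ which agrees to arbitrarily high order with elements
of~$\mfa$.

\begin{maintheorem}\label{closed_ideals}
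Let $k$ be any field and let $\mfa$ be a non-zero closed two-sided
ideal of $R=\Alg$. The following are equivalent:
\begin{enumerate}
\item $\mfa$ is projective as a right $R$-module.
\item $\mfa$ is projective as a left $R$-module.
\item $\dim_k(R/\mfa)<\infty$.
\end{enumerate}
In particular $\Alg$ is neither right nor left hereditary, and is not a
fir.
\end{maintheorem}

For example, the kernel of the homomorphism which makes the variables
commute is not projective. Nor is the kernel of the homomorphism which
sets one variable equal to zero.

The ring $\Rat$ is a universal localization of $\kX$. Bergman and
Dicks \cite{BerDic78} proved that a universal localization of a right
(or left) hereditary ring has the same property, so there can be no
such description of the algebraic series:

\begin{corollary}
$\Alg$ is not a universal localization of any right or left hereditary
ring. \hspace*{\fill}\qed
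\end{corollary}

\begin{corollary}\label{global_dimension}
If $k$ is countable then the left and right global dimensions of $\Alg$
are equal to $2$.
\end{corollary}

For uncountable $k$ we prove only that these dimensions are at
least~$2$.

\subsection{Hensel's Lemma}
The failure of the fir property has a cause which makes sense in any
ring. The solution of an equation $\xi=a+x\xi b$ with rational
coefficients need not be rational, because the unknown is multiplied on
both sides. It is, however, always algebraic.

\begin{definition}\label{define_henselian}
A two-sided ideal $I$ of a ring $R$ is \emph{linearly Henselian} if
every equation
\begin{equation}\label{linear_equation}
\xi=a+x_1\xi b_1+\cdots+x_n\xi b_n \qquad (a,x_i,b_i\in I)
\end{equation}
has a solution in $R$.
\end{definition}

In a commutative local ring the maximal ideal always has this
property. Far from the commutative case, it excludes hereditary rings
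altogether.

\begin{maintheorem}\label{henselian_ore}
Let $R$ be a domain which has a non-zero linearly Henselian ideal. If
every countably generated right ideal of $R$ is projective then $R$ is
a left or a right Ore domain.
\end{maintheorem}

A free right ideal of a right Ore domain has rank at most one, and
similarly on the left. Hence:

\begin{corollary}
A local fir whose maximal ideal is linearly Henselian is a principal
left ideal domain or a principal right ideal domain.
\hspace*{\fill}\qed
\end{corollary}

The proof of theorem~\ref{henselian_ore} uses just two equations of the
form (\ref{linear_equation}). For power series one can take their
solutions to be the characteristic series of two linear languages:

\begin{corollary}\label{two_series}
No subring of $\kxy$ which contains $x$, $y$ and the two series
\begin{equation}\label{f_and_g}
f=\sum_{n\geq0}x^nyx^n,\qquad g=\sum_{n\geq0}x^ny^{n+1}
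\end{equation}
is right hereditary.
\end{corollary}

By contrast, each of $f$ and $g$ separately lies in a subring which
contains $k\langle x,y\rangle$ and is a fir
(example~\ref{one_series}).

The closest antecedent of our method is Cohn's use of dense submodules
of free modules, that is, submodules which lie in no proper direct
summand. He showed that firs satisfy an ascending chain condition for
dense inclusions \cite[\S2.2]{Coh06}. In effect, a pair of linear
equations produces a chain which violates that condition. We argue
directly with linear functionals and do not need his theorem.

\subsection{Convergent Power Series}
Let $\C\{X\}$ denote the ring of series $\sum_w f_ww$ with complex
coefficients such that $\sum_w|f_w|\rho^{|w|}<\infty$ for some
$\rho>0$. Here $w$ runs over the words in $X$ and $|w|$ is the length
of $w$. These series are the germs at the origin of uniformly analytic
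non-commutative functions. Klep, Vinnikov and Vol\v{c}i\v{c}
\cite{KVV20} proved that they form a semifir. Their result cannot be
strengthened to say that they form a fir:

\begin{corollary}\label{convergent}
Theorem~\ref{closed_ideals} holds also for $R=\C\{X\}$ and for
$R=\kXX$.
\end{corollary}

In section~\ref{section:definitions} we isolate the properties which
the algebraic, convergent and formal series have in common.
Section~\ref{section:pair} studies a pair of linear equations in a
projective module. Theorems~\ref{closed_ideals} and~\ref{henselian_ore}
are deduced in section~\ref{section:proofs}.

\section{Definitions and Examples}\label{section:definitions}
All rings are associative and have an identity. Elements
$b_1,\dots,b_n$ of a ring are \emph{left independent} if
$\sum r_ib_i=0$ implies that every $r_i$ is zero; right independence is
defined in the same way. Thus a domain fails to be left (respectively
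right) Ore exactly when it contains a left (respectively right)
independent pair.

\subsection{Admissible Rings}
The \emph{order} $\ord(f)$ of a non-zero series is the least length of
a word which occurs in it. Every $f\in\kXX$ can be written uniquely in
each of the forms
\begin{equation*}
f=\epsilon(f)+\sum_{x\in X}xf'_x=\epsilon(f)+\sum_{x\in X}f''_xx .
\end{equation*}
The $f'_x$ and $f''_x$ are the \emph{cofactors} of $f$.

If the coefficients of (\ref{linear_equation}) lie in $\Ker(\epsilon)$
then the operator $T(\xi)=\sum x_i\xi b_i$ raises orders. The equation
therefore has exactly one solution in $\kXX$, namely
\begin{equation}\label{neumann}
a+T(a)+T^2(a)+\cdots .
\end{equation}

\begin{definition}\label{define_admissible}
A subalgebra $R\subset\kXX$ which contains $X$ is \emph{admissible} if
\begin{itemize}
\item[a)] every $f\in R$ with $\epsilon(f)\neq0$ is invertible in $R$;
\item[b)] $R$ contains the cofactors of its elements;
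\item[c)] the ideal $I=R\cap\Ker(\epsilon)$ is linearly Henselian.
\end{itemize}
\end{definition}

The definition is symmetric: the anti-automorphism of $\kXX$ which
reverses words takes admissible rings to admissible rings.
Condition~b) implies that $I=\sum_xxR=\sum_xRx$. By induction, the
elements of $R$ of order at least $n$ form the ideal $I^n$, which is
generated on either side by the words of length~$n$.

Condition a) extends from elements to matrices. In the terminology of
Sheiham \cite{She03}, $\epsilon:R\to k$ is a local augmentation:

\begin{lemma}\label{local}
Suppose a subalgebra $R\subset\kXX$ satisfies a). If $\alpha$ is a
square matrix over $R$ and $\epsilon(\alpha)$ is invertible then
$\alpha$ is invertible over $R$.
\end{lemma}
\begin{proof}
After multiplying by $\epsilon(\alpha)^{-1}$ we may assume that
$\epsilon(\alpha)=1$. The top left entry $\alpha_{11}$ is then a unit.
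Row and column operations reduce $\alpha$ to the direct sum of
$\alpha_{11}$ and the Schur complement
$\alpha_{22}-\alpha_{21}\alpha_{11}^{-1}\alpha_{12}$. The latter is
smaller and is also sent to $1$ by $\epsilon$, so induction applies.
\end{proof}

The next lemma is Cohn's \cite[\S2.9]{Coh06}. We include a short proof.

\begin{lemma}\label{semifir}
Every finitely generated right ideal of an admissible ring is free.
\end{lemma}
\begin{proof}
Let the entries of a row $u$ of length $n$ generate the ideal, and let
$K=\{v\in R^n\mid uv=0\}$. Choose columns $v_1,\dots,v_r\in K$ whose
images form a basis of $\epsilon(K)\subset k^n$. Adjoin $n-r$ scalar
columns to obtain a matrix $P$ such that $\epsilon(P)$ is invertible.
By lemma~\ref{local}, $P$ is invertible.

Now $uP=(0,u')$, where $u'$ has length $n-r$, and the entries of $u'$
generate the same ideal. We claim that they are right independent. If
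not, choose a non-zero column $v$ of least order such that $u'v=0$.
Since $P\binom{0}{v}\in K$, the choice of $P$ forces $\epsilon(v)=0$.
Hence $v=\sum_xv''_xx$ with the entries of each $v''_x$ in $R$. The
equation $\sum_x(u'v''_x)x=0$ gives $u'v''_x=0$ for every $x$. Some
$v''_x$ is non-zero and has smaller order than $v$, a contradiction.
\end{proof}

\subsection{Examples}
\begin{lemma}\label{examples_admissible}
The rings $\kXX$, $\Alg$ and $\C\{X\}$ are admissible.
\end{lemma}
\begin{proof}
The case of $\kXX$ is clear.

Let $f_1,\dots,f_n$ be the solution of a proper system $\xi_i=p_i$.
Since systems in disjoint sets of unknowns may be combined, we can
arrange that the $f_i$ include any finitely many given algebraic series
without constant term. Suppose
$q\in k\langle X,\xi_1,\dots,\xi_n,\eta\rangle$ involves neither the
monomial $1$ nor the monomial $\eta$. Replace each term of $q$ of the
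form $\lambda\xi_j$ by $\lambda p_j$, and append the equation $\eta=q$
to the system. The result is again proper. Thus the solution in
$\Ker(\epsilon)$ of $\eta=q(X,f_1,\dots,f_n,\eta)$ is algebraic.

Taking $q$ independent of $\eta$ shows that $\Alg$ is a subalgebra
containing $X$. Taking $q=\xi_1+\xi_1\eta$ shows that
$(1-f_1)^{-1}=1+\eta$ is algebraic, which proves~a). Taking for $q$ the
right-hand side of (\ref{linear_equation}) proves c).

For b), write
\begin{equation*}
p_i=\sum_{x\in X}xq_{xi}+\sum_j\xi_jr_{ji}.
\end{equation*}
No $r_{ji}$ has a constant term, because the system is proper. On
substituting the row $f=(f_1,\dots,f_n)$ we obtain $f=\sum_xxq_x+fr$,
where the rows $q_x$ and the matrix $r$ have algebraic entries and
$\epsilon(r)=0$. By lemma~\ref{local},
\begin{equation*}
f=\sum_{x\in X}x\,q_x(1-r)^{-1}
\end{equation*}
exhibits the cofactors $(f_i)'_x$ as algebraic series. The cofactors on
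the other side are treated symmetrically.

Finally, put $\|f\|_\rho=\sum_w|f_w|\rho^{|w|}$. For each $\rho>0$ the
series of finite norm form a Banach algebra, which contains the
cofactors of its elements. If $f\in\C\{X\}$ and $\epsilon(f)=0$ then
$\|f\|_\rho\to0$ as $\rho\to0$. Hence both $\sum_nf^n$ and the series
(\ref{neumann}) converge in norm once $\rho$ is small enough. This
proves that $\C\{X\}$ is admissible.
\end{proof}

\begin{example}\label{one_series}
Let $X=\{x,y\}$. The series (\ref{f_and_g}) satisfy
\begin{equation*}
f=y+xfx,\qquad g=y+xgy .
\end{equation*}
Both have linear term $y$, so the substitutions $(x,y)\mapsto(x,f)$ and
$(x,y)\mapsto(x,g)$ are automorphisms of $\kxy$. The images of $\Rat$
under these automorphisms are firs. The first contains $x$, $f$ and
$y=f-xfx$. The second contains $x$, $g$ and $y=(1+xg)^{-1}g$. Thus
neither series can be omitted from corollary~\ref{two_series}.
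\end{example}

\section{A pair of linear equations}\label{section:pair}
In this section $R$ is an arbitrary ring. We consider two linear
equations in a right module. They have the same constant term and the
same operators on the left, but independent coefficients on the right.

\begin{proposition}\label{key}
Let $\alpha_1,\dots,\alpha_n$ be endomorphisms of a right $R$-module
$M$ and let $W$ be the monoid which they generate. Suppose that
$b_1,\dots,b_n,c_1,\dots,c_n\in R$ are left independent and that
$a,f,g\in M$ satisfy
\begin{equation}\label{pair}
f=a+\sum_{i=1}^n\alpha_i(f)b_i,\qquad
g=a+\sum_{i=1}^n\alpha_i(g)c_i .
\end{equation}
\begin{enumerate}
\item\label{vanishing} An $R$-linear map $\lambda:M\to R$ which
vanishes on $f$ and $g$ vanishes on $w(a)$, $w(f)$ and $w(g)$ for every
$w\in W$.
\item\label{finite} If $M$ is projective then one finitely generated
submodule of $M$ contains $w(a)$, $w(f)$ and $w(g)$ for every $w\in W$.
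\end{enumerate}
\end{proposition}

\begin{proof}[Proof of statement \ref{vanishing}]
Let $\Lambda$ be the set of linear maps $M\to R$ which vanish on $f$
and $g$. Applying $\lambda\in\Lambda$ to the difference of the
equations (\ref{pair}) gives
\begin{equation*}
\sum_i\lambda\alpha_i(f)\,b_i-\sum_i\lambda\alpha_i(g)\,c_i=0 .
\end{equation*}
By left independence $\lambda\alpha_i(f)=\lambda\alpha_i(g)=0$ for each
$i$. Thus $\lambda\alpha_i\in\Lambda$, and either equation in
(\ref{pair}) now shows that $\lambda(a)=0$. By induction
$\lambda w\in\Lambda$ for all $w\in W$, so $\lambda w$ vanishes on $f$,
$g$ and~$a$.
\end{proof}

\begin{proof}[Proof of statement \ref{finite}]
By the dual basis lemma there are elements $m_j\in M$ and linear maps
$\lambda_j:M\to R$ such that every $m\in M$ is a finite sum
$\sum_jm_j\lambda_j(m)$, almost all the $\lambda_j(m)$ being zero. The
set $J$ of indices such that $\lambda_j(f)\neq0$ or $\lambda_j(g)\neq0$
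is finite. By statement~\ref{vanishing}, the remaining $\lambda_j$
vanish on all of $w(a)$, $w(f)$ and $w(g)$. These elements therefore
lie in $\sum_{j\in J}m_jR$.
\end{proof}

The case $n=1$ already yields an explicit right ideal which is not
projective.

\begin{proposition}\label{explicit}
Let $R$ be a domain. Suppose that $a,x\in R$ are right independent,
that $b,c\in R$ are left independent, and that $f,g\in R$ satisfy
\begin{equation*}
f=a+xfb,\qquad g=a+xgc .
\end{equation*}
Then the right ideal $\mfa=\sum_{n\geq0}(x^nfR+x^ngR)$ is not
projective.
\end{proposition}
\begin{proof}
Left multiplication by $x$ is an endomorphism of the right module
$\mfa$, and $a=f-xfb\in\mfa$. If $\mfa$ were projective then, by
proposition~\ref{key}, a finitely generated submodule would contain all
the generators of $\mfa$. It therefore suffices to show that $\mfa$ is
not finitely generated.

For any $u,v\in R$ we have
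\begin{equation}\label{expand}
fu+gv=a(u+v)+x(fbu+gcv).
\end{equation}
We first deduce that $f$ and $g$ are right independent. If $fu+gv=0$
then (\ref{expand}) gives $u+v=0$ and $f(bu)+g(cv)=0$. Applying the
same reasoning to this second relation gives $bu+cv=0$. Thus
$(b-c)u=0$. Since $b\neq c$ we have $u=v=0$.

Now put
\begin{equation*}
\mfa_m=aR+xaR+\cdots+x^{m-1}aR+x^mfR+x^mgR .
\end{equation*}
By (\ref{expand}) these right ideals form an ascending chain, and its
union is $\mfa$. We claim that $x^{m+1}f\notin\mfa_m$ for every $m$,
which will finish the proof. Suppose
\begin{equation*}
x^{m+1}f=ar_0+xar_1+\cdots+x^{m-1}ar_{m-1}+x^m(fu+gv).
\end{equation*}
Using $m$ times the right independence of $a$ and $x$, we find that
$r_0=\cdots=r_{m-1}=0$ and $xf=fu+gv$. Equation (\ref{expand}) then
gives $v=-u$ and $f=fbu-gcu$. Since $f$ and $g$ are right independent,
$bu=1$ and $cu=0$. This is impossible in a domain, because $c\neq0$.
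\end{proof}

\section{Proof of Theorems \ref{closed_ideals} and
\ref{henselian_ore}}\label{section:proofs}
We begin with the results which need only proposition~\ref{explicit}.

\begin{proof}[Proof of theorem~\ref{henselian_ore}]
Let $I$ be the linearly Henselian ideal and choose $0\neq t\in I$.
Suppose $R$ is neither left nor right Ore. Then there is a right
independent pair $a_0,x_0$ and a left independent pair $b_0,c_0$. Since
$R$ is a domain, $a=a_0t$ and $x=x_0t$ are right independent, while
$b=tb_0$ and $c=tc_0$ are left independent. All four elements lie in
$I$, so the two equations of proposition~\ref{explicit} have solutions
in $R$. That proposition gives a countably generated right ideal which
is not projective.
\end{proof}

\begin{proof}[Proof of corollary~\ref{two_series}]
The ring $\kxy$ is a domain in which $x$ and $y$ are both left and
right independent. The same is true of any subring which contains
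them. Apply proposition~\ref{explicit} with $a=y$, $b=x$ and $c=y$.
\end{proof}

For theorem~\ref{closed_ideals} we need a fact about leading words.
Order the words in $X$ first by length and then lexicographically. Each
word has only finitely many predecessors, and the order is preserved by
multiplication on either side. For a non-zero series $h$ let $\lead(h)$
denote the least word which occurs in $h$.

\begin{lemma}\label{leading_words}
Let $\mfc$ be a finitely generated right ideal of an admissible ring
$R$. Suppose there is a non-zero $a\in R$ such that $wa\in\mfc$ for
every word $w$. Then every sufficiently long word is the leading word
of an element of $\mfc$.
\end{lemma}
\begin{proof}
Let $L$ be the set of leading words of non-zero elements of $\mfc$. A
word which has a prefix in $L$ is itself in $L$. Let $P$ consist of the
words in $L$ which have no proper prefix in $L$, and for each $p\in P$
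choose $e_p\in\mfc$ with $\lead(e_p)=p$.

We claim that the $e_p$ are linearly independent over $k$ modulo
$\mfc I$. The leading word of a non-trivial linear combination of the
$e_p$ belongs to $P$. On the other hand $I=\sum_xRx$, so a non-zero
element of $\mfc I$ has the form $\sum_xh_xx$ with $h_x\in\mfc$. Words
with different last letters cannot cancel, so its leading word is
$\lead(h_x)x$ for some $x$. This word has a proper prefix in $L$ and
hence is not in $P$. The claim follows.

Since $\mfc$ is finitely generated, $\mfc/\mfc I$ is finite-dimensional
and so $P$ is finite. Let $w$ be a word which is at least as long as
every word in $P$. The word $\lead(wa)=w\lead(a)$ lies in $L$, so it
has a prefix in $P$. That prefix is a prefix of $w$, and therefore
$w\in L$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{closed_ideals} and
corollary~\ref{convergent}]
By lemma~\ref{examples_admissible} it suffices to treat an arbitrary
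admissible ring $R$. Since admissibility is symmetric, we need only
prove that conditions 1 and 3 are equivalent. We may assume that
$\mfa\neq R$, so that $\mfa\subset I$.

Suppose first that $R/\mfa$ is finite-dimensional. Its maximal ideal is
nilpotent, so $I^n\subset\mfa$ for some $n$. The right ideal $I^n$ is
finitely generated and has finite codimension, so $\mfa$ is a finitely
generated right ideal. By lemma~\ref{semifir} it is free.

Conversely, suppose $\mfa$ is a projective right module. Write
$X=\{x_1,\dots,x_d\}$ and put
\begin{equation*}
b_i=x_1x_2^{\,i},\qquad c_i=x_1x_2^{\,d+i}\qquad(1\leq i\leq d).
\end{equation*}
No word ends in two different members of this list, so these $2d$
elements are left independent. Choose $0\neq a\in\mfa$. By condition c)
of definition~\ref{define_admissible} there exist $f,g\in R$ such that
\begin{equation*}
f=a+\sum_{i=1}^dx_ifb_i,\qquad g=a+\sum_{i=1}^dx_igc_i .
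\end{equation*}
Each of $f$ and $g$ is given by a series (\ref{neumann}). The partial
sums lie in $\mfa$, because $\mfa$ is a two-sided ideal. As $\mfa$ is
closed, $f$ and $g$ lie in $\mfa$.

Apply proposition~\ref{key} to $M=\mfa$, taking $\alpha_i$ to be left
multiplication by $x_i$. We obtain a finitely generated right ideal
$\mfc\subset\mfa$ which contains $wa$ for every word~$w$. By
lemma~\ref{leading_words} there is an $N$ such that every word of
length at least $N$ is the leading word of an element of $\mfa$.

Let $0\neq h\in I^N$. By subtracting a suitable element of $\mfa$ we
can remove the leading word of $h$ without introducing smaller words.
Repeating this step shows that $h$ agrees to arbitrarily high order
with elements of $\mfa$, since there are only finitely many words of
each length. Thus $h\in\mfa$. We conclude that $I^N\subset\mfa$, so
$R/\mfa$ is finite-dimensional.

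For the last sentence of the theorem, let $\mfa$ consist of the
elements of $R$ in which every word contains the letter $x_2$. This is
a non-zero closed two-sided ideal. The powers of $x_1$ are linearly
independent modulo $\mfa$, so $\mfa$ is projective on neither side.
\end{proof}

\begin{proof}[Proof of corollary~\ref{global_dimension}]
If $k$ is countable then so is $\Alg$. Each right ideal $\mfa$ is then
the union of a chain $\mfa_0\subset\mfa_1\subset\cdots$ of finitely
generated right ideals, which are free by lemma~\ref{semifir}. The
standard exact sequence
\begin{equation*}
0\to\bigoplus_m\mfa_m\to\bigoplus_m\mfa_m\to\mfa\to0
\end{equation*}
shows that $\mfa$ has projective dimension at most $1$. The right
global dimension is therefore at most $2$, and by
theorem~\ref{closed_ideals} it is at least $2$. The argument on the
left is the same.
\end{proof}

\end{document}
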